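\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{foll}{Corollary}[section]

\begin{document}

\centerline{\Large\bf A short proof of Gayfulin's theorems}
\centerline{\Large\bf on two Denjoy--Tichy--Uitz functions}
\vspace*{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
Gayfulin found sharp conditions on a weighted mean of the partial quotients of $x$ under which the singular functions $g_\lambda$ with $\lambda=\frac{\sqrt5-1}2$ and $\lambda=\frac{3-\sqrt5}2$ have derivative $0$ or $+\infty$ at $x$. His proof requires finding, up to a bounded factor, the largest continuant with given length and given weighted sum. We prove the same theorems without solving this extremal problem. The sharp constant $\varkappa_2=13.05\ldots$ exists because continuants are supermultiplicative. It is computable because a cyclic word can be cut in half. Its first digits come from one matrix norm and one trace.

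\smallskip
\textbf{Keywords}: continued fraction, continuant, singular function, superadditivity.

\section{Introduction}

Fix $\lambda\in(0,1)$. Start from $g_\lambda(\frac01)=0$, $g_\lambda(\frac11)=1$ and repeatedly insert mediants between neighbouring fractions $\frac pq<\frac rs$, putting
\begin{equation}\label{def}
g_\lambda\Bigl(\frac{p+r}{q+s}\Bigr)=(1-\lambda)\,g_\lambda\Bigl(\frac pq\Bigr)+\lambda\, g_\lambda\Bigl(\frac rs\Bigr).
\end{equation}
The result extends to a continuous increasing function on $[0,1]$, the Denjoy--Tichy--Uitz function \cite{Denjoy,TU}. This is the only property of $g_\lambda$ that we take from the literature. For $\lambda=\frac12$ one gets Minkowski's function $?(x)$.

Let $\varphi=\frac{1+\sqrt5}2$ and $\tau=\varphi^{-2}=1-\varphi^{-1}$. We are concerned with $g_{\varphi^{-1}}$ and $g_\tau$. For an irrational $x\in(0,1)$ we write its continued fraction $[0;a_1,a_2,\ldots]$ as $[a_1,a_2,\ldots]$ and its convergents as $p_n/q_n$. We also put
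$$
S^\varphi_n(x)=a_1+2a_2+a_3+2a_4+\ldots,\qquad S^\tau_n(x)=2a_1+a_2+2a_3+a_4+\ldots,
$$
where each sum has $n$ terms.

\section{A brief history of the problem}

Parad\'is, Viader and Bibiloni \cite{PVB} related $?'(x)$ to the mean of the partial quotients of $x$. The two sharp thresholds for this mean are due to Dushistova and Moshchevitin \cite{DM}. The behaviour near the thresholds was studied in \cite{DKM,GK}.

Gayfulin \cite{G} obtained the sharp thresholds for $g_{\varphi^{-1}}$ and $g_\tau$, and we know of no other proof of his results. The upper threshold is the hard one. To reach it, he uses three kinds of transformations of continuants to reduce to sequences with three distinct partial quotients. He then determines their asymptotically best order through a recursive hierarchy of blocks.

The proof below uses none of these transformations or blocks, and it replaces the case analysis of difference quotients by a rescaling. Several of its ingredients are borrowed. Comparing difference quotients with $q_n^2$ divided by an exponential of the sum of partial quotients is the method of \cite{DM,DKM,G}; see also \cite{KS}. Our periodic examples are those of \cite{G}, with small changes. Bounding a continuant by a product of numbers $\frac12(a+\sqrt{a^2+4})$, and the logarithm of this product by a linear function, comes from \cite{DM}. We obtain such a bound from a matrix norm after a change of basis, as is customary for joint spectral radii \cite{RS}. The cut in Lemma~\ref{half} is the simplest case of necklace bisection \cite{AW}.

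\section{Formulation of the main results}

The four theorems below are Theorems 1--4 of \cite{G}. The main one is Theorem~\ref{t2}. Throughout, $x$ and $y$ are irrational numbers in $(0,1)$, and an equality for a derivative includes its existence.

\begin{theor}\label{t1}
Let $\varkappa_1=4$.\\
\textbf{(i)} If $\limsup\limits_{t\to\infty}S^\varphi_{2t}(x)/t<\varkappa_1$, then $g'_{\varphi^{-1}}(x)=+\infty$.\\
\textbf{(ii)} For each $\delta>0$, some $y$ has $\lim\limits_{t\to\infty}S^\varphi_{2t}(y)/t<\varkappa_1+\delta$ and $g'_{\varphi^{-1}}(y)=0$.
\end{theor}

\begin{theor}\label{t2}
There is a constant $\varkappa_2=13.05\ldots$, which an algorithm computes to any prescribed accuracy, with the following properties.\\
\textbf{(i)} If $\liminf\limits_{t\to\infty}S^\varphi_{2t}(x)/t>\varkappa_2$, then $g'_{\varphi^{-1}}(x)=0$.\\
\textbf{(ii)} For each $\delta>0$, some $y$ has $\lim\limits_{t\to\infty}S^\varphi_{2t}(y)/t>\varkappa_2-\delta$ and $g'_{\varphi^{-1}}(y)=+\infty$.
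\end{theor}

At most one number satisfies both (i) and (ii), so our $\varkappa_2$ is the constant of \cite{G}.

\begin{theor}\label{t3}
\textbf{(i)} If no partial quotient of $x$ exceeds $2$, then $g'_{\varphi^{-1}}(x)=+\infty$.\\
\textbf{(ii)} The quadratic irrational $y=[\overline{1,3}]$ has $g'_{\varphi^{-1}}(y)=0$.
\end{theor}

\begin{theor}\label{t4}
Theorems \ref{t1}--\ref{t3} remain true, with unchanged constants, when $g_{\varphi^{-1}}$ and $S^\varphi$ are replaced by $g_\tau$ and $S^\tau$. The example in Theorem~\ref{t3} becomes $y=[1,\overline{1,3}]$.
\end{theor}

\section{Continuants and continued fractions. A lemma on derivatives}

A \emph{word} is a sequence $A=(a_1,\ldots,a_{2t})$ of positive integers of even length. We regard it as made of $t$ \emph{pairs} $(a_{2i-1},a_{2i})$. Its \emph{weight} is $S(A)=\sum_{i=1}^t(a_{2i-1}+2a_{2i})$. Concatenation is written as a product, and $A_t$ denotes the word formed by the first $t$ pairs of $x$. Put
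$$
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
R=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
N(a)=\begin{pmatrix}a&1\\1&0\end{pmatrix}.
$$
Since $L^aR^b=N(a)N(b)$, the recurrence for convergents gives
\begin{equation}\label{matrix}
M(A):=L^{a_1}R^{a_2}\cdots L^{a_{2t-1}}R^{a_{2t}}=\begin{pmatrix}q_{2t}&q_{2t-1}\\p_{2t}&p_{2t-1}\end{pmatrix}.
\end{equation}
The \emph{continuant} $\langle A\rangle=q_{2t}$ is the largest entry of $M(A)$, so $\langle A\rangle\langle B\rangle\le\langle AB\rangle\le2\langle A\rangle\langle B\rangle$. Hence the ratio
$$
D(A)=\langle A\rangle^2\varphi^{-S(A)}
$$
satisfies
\begin{equation}\label{mult}
D(A)D(B)\le D(AB)\le4D(A)D(B).
\end{equation}
The continuant of $E_m=(1,1)^m$ is the Fibonacci number $F_{2m+1}$. Therefore
\begin{equation}\label{fib}
\varphi^{2m-1}\le\langle E_m\rangle\le\varphi^{2m},\qquad D(E_m)\ge\varphi^{m-2}.
\end{equation}

The maps $f_0(z)=\frac z{1+z}$ and $f_1(z)=\frac1{2-z}$ preserve mediants and send $[0,1]$ increasingly onto $[0,\frac12]$ and $[\frac12,1]$. So \eqref{def} and continuity give
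\begin{equation}\label{func}
g_\lambda(f_0(z))=\lambda g_\lambda(z),\qquad g_\lambda(f_1(z))=\lambda+(1-\lambda)g_\lambda(z).
\end{equation}
From now on $g=g_{\varphi^{-1}}$ and $\Delta(u,v)=\frac{g(u)-g(v)}{u-v}$. Iterating \eqref{func}, we get
\begin{equation}\label{ends}
g\bigl(\tfrac1k\bigr)=\varphi^{1-k},\qquad 1-g\bigl(1-\tfrac1k\bigr)=\varphi^{2-2k}\qquad(k=1,2,\ldots).
\end{equation}
For a word $A$ and $z\in[0,1]$ let
$$
\psi_A(z)=[a_1,\ldots,a_{2t-1},a_{2t}+z]=\frac{p_{2t}+zp_{2t-1}}{q_{2t}+zq_{2t-1}}.
$$
Then $\psi_{AB}=\psi_A\circ\psi_B$ and $\psi_{(a,b)}=f_0^{a-1}\circ f_1^b\circ f_0$. By \eqref{func}, the map $\psi_A$ multiplies increments of $g$ by $\varphi^{-S(A)}$. Its derivative $(q_{2t}+zq_{2t-1})^{-2}$ lies between $\frac14\langle A\rangle^{-2}$ and $\langle A\rangle^{-2}$. Thus
\begin{equation}\label{scale}
D(A)\,\Delta(u,v)\le\Delta(\psi_A(u),\psi_A(v))\le4D(A)\,\Delta(u,v).
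\end{equation}

\begin{lem}\label{quot}
There is an absolute constant $C$ such that, if the expansions of $x$ and $y$ have exactly $t$ initial pairs in common, then
$$
\langle A_t\rangle^2\,\varphi^{-S(A_{t+2})-2}\le\Delta(x,y)\le C\,D(A_t).
$$
\end{lem}

\begin{proof}
By \eqref{scale} with $A=A_t$, it is enough to treat $t=0$. The intervals $I_{a,b}=\psi_{(a,b)}([0,1])$ have disjoint interiors and cover all irrationals of $(0,1)$. The points $x$ and $y$ lie in different ones. So the segment $J$ joining them contains an endpoint of every $I_{a,b}$ that it meets.

\emph{Upper bound.} If $\frac1{k+1}\le z\le\frac1k$, then by \eqref{ends} both $\Delta(0,z)$ and $\Delta(1-z,1)$ are at most $(k+1)\varphi^{1-k}\le2$. By \eqref{scale}, the increment of $g$ on $J\cap I_{a,b}$ is therefore at most $C$ times the length of $J\cap I_{a,b}$, where
$$
C=8\sup_{a,b}\,(ab+1)^2\varphi^{-a-2b}<\infty.
$$
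Now sum over $a,b$. The countably many uncovered points contribute nothing, since the measure $dg$ has no atoms.

\emph{Lower bound.} Write $x=\psi_{(a_1,a_2)}(z)$. Then $\frac1{a_3+1}<z<1-\frac1{a_4+2}$. The segment $J$ has length less than $1$ and contains an endpoint of $I_{a_1,a_2}$. So by \eqref{ends}
\begin{align*}
\Delta(x,y)&\ge\varphi^{-a_1-2a_2}\min\bigl(g(z),1-g(z)\bigr)\\
&\ge\varphi^{-a_1-2a_2}\min\bigl(\varphi^{-a_3},\varphi^{-2a_4-2}\bigr)\ge\varphi^{-S(A_2)-2}.\qedhere
\end{align*}
\end{proof}

\begin{foll}\label{crit}
\textbf{(a)} If $D(A_t)\to0$, then $g'(x)=0$.\\
\textbf{(b)} If $\langle A_t\rangle^2\varphi^{-S(A_{t+2})}\to\infty$, then $g'(x)=+\infty$. In particular, this holds if the partial quotients are bounded and $D(A_t)\to\infty$.\\
\textbf{(c)} Let $x=[\overline A]$ be periodic. If $D(A)>1$, then $g'(x)=+\infty$. If $D(A)<\frac14$, then $g'(x)=0$.
\end{foll}

\begin{proof}
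As $y\to x$, the number $t$ in Lemma~\ref{quot} tends to infinity. Since $g$ is continuous, it suffices to consider irrational $y$. This proves (a) and (b). In (c) we have $A_t=A^nB$, where $B$ is an initial part of $A$. By \eqref{mult}, $D(A_t)/D(B)$ lies between $D(A)^n$ and $(4D(A))^n$, so (b) or (a) applies.
\end{proof}

\section{Estimates of continuants}

Call a word $A$ \emph{steep} if $D(A)>1$, and define
\begin{equation}\label{kappa}
\varkappa_2=\sup\Bigl\{\frac{S(A)}t:\ t\ge1,\ A\text{ is a steep word of }t\text{ pairs}\Bigr\}.
\end{equation}
In this section we locate this number and show that it is computable.

\begin{lem}\label{upper}
Every steep word $A$ of $t$ pairs has $S(A)<13.056\,t$.
\end{lem}

\begin{proof}
Conjugation by $\operatorname{diag}(\frac23,1)$ preserves the upper left entry of $M(A)$ and turns each factor $N(a)N(b)$ into $N(\frac{2a}3)N(\frac{3b}2)$. For $u>0$ the symmetric matrix $N(u)$ has Euclidean operator norm $\frac12(u+\sqrt{u^2+4})=\exp\arsinh\frac u2$. Hence
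$$
\log\langle A\rangle\le\sum_{i=1}^t\Bigl(\arsinh\frac{a_{2i-1}}3+\arsinh\frac{3a_{2i}}4\Bigr).
$$
We need six values, rounded here to five decimals:
$$
\begin{array}{lccc}
\arsinh(a/3)\text{ at }a=6,7,8:&1.44364,&1.58349,&1.70741;\\
\arsinh(3b/4)\text{ at }b=2,3,4:&1.19476,&1.55016,&1.81845.
\end{array}
$$
They show that the concave functions $\arsinh\frac a3-0.135\,a$ and $\arsinh\frac{3b}4-0.27\,b$ attain their maxima over the positive integers at $a=7$ and $b=3$. The sum of the two maxima is less than $1.3787$. Thus
$$
\log\langle A\rangle<1.3787\,t+0.135\,S(A).
$$
For steep $A$ the left side exceeds $\frac12S(A)\log\varphi>0.2406\,S(A)$. It follows that $S(A)/t<1.3787/0.1056<13.056$.
\end{proof}

\begin{lem}\label{lower}
All large powers of the word $B=(7,3)^{37}(7,4)$ are steep. Hence $\varkappa_2\ge\frac{496}{38}=13.0526\ldots$
\end{lem}

\begin{proof}
The matrix $T=L^7R^3=\left(\begin{smallmatrix}22&7\\3&1\end{smallmatrix}\right)$ has eigenvalues $\mu^{\pm1}$, where $\mu=\frac12(23+\sqrt{525})$. The upper right entry of $T^n$ is $7(\mu^n-\mu^{-n})/\sqrt{525}$. Since $M(B)=T^{38}R$,
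$$
\tr M(B)=\mu^{38}+\mu^{-38}+\frac{7(\mu^{38}-\mu^{-38})}{\sqrt{525}}>1.3055\,\mu^{38}.
$$
The larger eigenvalue $\Lambda$ of $M(B)$ therefore satisfies $\Lambda>\tr M(B)-1>1.305\,\mu^{38}$. As $\log\mu>3.13359$ and $\log\varphi<0.481212$,
$$
\log\Lambda>0.266+38\cdot3.13359>119.342>248\log\varphi.
$$
Finally, $S(B)=496$ and $\langle B^n\rangle\ge\frac12\tr M(B^n)>\frac12\Lambda^n$, so $D(B^n)\to\infty$.
\end{proof}

Let $s_t$ be the largest weight of a steep word of $t$ pairs. By \eqref{mult} a product of steep words is steep, and $(2,1)$ is steep because $9>\varphi^4$. So $s_t$ is defined for all $t\ge1$, and $s_{t+u}\ge s_t+s_u$. In particular $s_t$ increases. Fekete's lemma on superadditive sequences gives
\begin{equation}\label{fekete}
\lim_{t\to\infty}\frac{s_t}t=\sup_t\frac{s_t}t=\varkappa_2.
\end{equation}
To make this limit effective we need an inequality in the opposite direction.

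\begin{lem}[Halving]\label{half}
$s_{2t}\le2s_{t+6}$ for all $t\ge1$.
\end{lem}

\begin{proof}
Take a steep word $A$ of $2t$ pairs and weight $s=s_{2t}$, and arrange its pairs in a circle. Let $\sigma_j$ be the total weight of the pairs numbered $j+1,\ldots,j+t$. Since $\sigma_j+\sigma_{j+t}=s$, there is a $j$ with $\sigma_j\le\frac s2\le\sigma_{j+1}$. Let $A'$ be the cyclic shift of $A$ that starts with pair $j+1$. Its first $t$ pairs weigh at most $\frac s2$, and its first $t+1$ pairs weigh more than $\frac s2$.

Spell out $M(A')$ as the string \eqref{matrix} of letters $L$ and $R$. Extend $S$ additively to strings by $S(L)=1$, $S(R)=2$. Let $U$ be the longest initial segment of weight at most $\frac s2$, and let $V$ be the rest. Both have weight greater than $\frac s2-2$. Each lies within $t+1$ consecutive pairs, so it contains $RL$ at most $t$ times.

Write $|X|$ for the sum of the entries of the matrix given by a string $X$. The trace is invariant under cyclic shifts, so
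$$
\varphi^{s/2}<\langle A\rangle\le\tr M(A)=\tr(UV)\le|U|\,|V|.
$$
Hence some $X\in\{U,V\}$ has $|X|^2>\varphi^{S(X)}$. The string $LXR$ begins with $L$, ends with $R$ and contains $RL$ at most $t$ times. So it spells a word $B$ of at most $t+1$ pairs. The upper left entry of $LXR$ is $|X|$, and therefore
$$
S(B)=S(X)+3>\frac s2,\qquad D(B)=|X|^2\varphi^{-S(X)-3}>\varphi^{-3}.
$$
By \eqref{mult} and \eqref{fib}, the word $BE_5$ is steep. It has at most $t+6$ pairs, so $s_{t+6}>\frac s2$.
\end{proof}

\begin{foll}\label{comp}
For $t>12$ we have
$$
\frac{s_t}t\le\varkappa_2\le\frac{s_t}{t-12},\qquad\text{and hence}\qquad 0\le\varkappa_2-\frac{s_t}t<\frac{157}t.
$$
\end{foll}

\begin{proof}
Put $r_n=s_{n+12}$. Lemma~\ref{half} with $t=n+6$ says that $r_{2n}\le2r_n$. By \eqref{fekete},
$$
\varkappa_2=\lim_{k\to\infty}\frac{r_{2^kn}}{2^kn}\le\frac{r_n}n.
$$
Take $n=t-12$. The lower bound is part of \eqref{fekete}, and $12\varkappa_2<157$ by Lemma~\ref{upper}.
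\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t1}]
(i) Since $\langle A_t\rangle\ge\langle E_t\rangle$, \eqref{fib} gives
$$
\langle A_t\rangle^2\varphi^{-S(A_{t+2})}\ge\varphi^{4t-2-S^\varphi_{2t+4}(x)}\to\infty.
$$
Apply Corollary~\ref{crit}(b).

(ii) Let $m=j^2$ and $k=j^2+j$, and let $A=(k,1,\ldots,1)$ have $m$ pairs. Then $S(A)=4m+j-1$ and $\langle A\rangle\le k\langle E_m\rangle\le k\varphi^{2m}$. So $D(A)\le k^2\varphi^{1-j}$. For large $j$ we have $D(A)<\frac14$ and $S(A)/m<4+\delta$. Take $y=[\overline A]$ and apply Corollary~\ref{crit}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Define $\varkappa_2$ by \eqref{kappa}. Lemmas \ref{upper} and \ref{lower} give $13.052<\varkappa_2\le13.056$. To find $s_t$, run through the finitely many words of $t$ pairs and weight less than $14t$, testing $\langle A\rangle^2>\varphi^{S(A)}$ by exact arithmetic in $\mathbb Q(\sqrt5)$. By Corollary~\ref{comp}, this computes $\varkappa_2$ to any prescribed accuracy.

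(i) Fix $m$. For all large $t$ the hypothesis gives
$$
\frac{S(A_tE_m)}{t+m}=\frac{S^\varphi_{2t}(x)+3m}{t+m}>\varkappa_2,
$$
so $A_tE_m$ is not steep. By \eqref{mult} and \eqref{fib}, $D(A_t)\le1/D(E_m)\le\varphi^{2-m}$ for these $t$. As $m$ is arbitrary, $D(A_t)\to0$. Apply Corollary~\ref{crit}(a).

(ii) By \eqref{kappa} there is a steep word $A$, of $t$ pairs say, with $S(A)/t>\varkappa_2-\delta$. Take $y=[\overline A]$ and apply Corollary~\ref{crit}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For $t\ge1$ put $(a,b)=(a_{2t+1},a_{2t+2})$ and $u=q_{2t-1}/q_{2t}$. Then
$$
\frac{D(A_{t+1})}{D(A_t)}=\frac{(ab+1+bu)^2}{\varphi^{a+2b}},\qquad\frac1{a_{2t}+1}\le u\le\frac1{a_{2t}}.
$$
In (i) we have $u\ge\frac13$. For $(a,b)=(1,1),(2,1),(1,2),(2,2)$ the ratio is at least
$$
\frac{49}{9\varphi^3},\qquad\frac{100}{9\varphi^4},\qquad\frac{121}{9\varphi^5},\qquad\frac{289}{9\varphi^6}
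$$
respectively. All four numbers exceed $1$, so $D(A_t)\to\infty$. In (ii) we have $u\le\frac13$, so the ratio is at most $25\varphi^{-7}<1$ and $D(A_t)\to0$. Corollary~\ref{crit} finishes both parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The symmetry of \eqref{def} gives $g_\lambda(1-z)=1-g_{1-\lambda}(z)$. Put $z^*=\frac1{1+z}=f_1(1-z)$. By \eqref{func},
$$
g_\lambda(z^*)=1-(1-\lambda)\,g_{1-\lambda}(z).
$$
So one of the functions $g_{\varphi^{-1}},g_\tau$ has derivative $0$ (or $+\infty$) at $x$ exactly when the other has derivative $0$ (or $+\infty$) at $x^*=[1,a_1,a_2,\ldots]$. Moreover,
$$
S^\varphi_{n+1}(x^*)=1+S^\tau_n(x),\qquad S^\tau_{n+1}(x^*)=2+S^\varphi_n(x).
$$
These sums increase with $n$, so a shift of the index by one does not affect the upper and lower limits in the theorems. For the statements (i), apply Theorems \ref{t1}--\ref{t3} to $x^*$. For the statements (ii), replace each example $y$ by $y^*$.
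\end{proof}

{\itshape Remark 1.} The argument does not identify the words with the largest continuants. Their description in \cite{G} is of independent interest, and it leads to a faster way of computing $\varkappa_2$ than our exhaustive search.

\smallskip
{\itshape Remark 2.} The arXiv version of \cite{G} gives $\varkappa_2$ as $13.05\ldots$ in the Russian statement and as $13.06$ in the English summary. Lemma~\ref{upper} rules out the second value. The proof there also asserts that $13\frac2{39}<\varkappa_2<13\frac2{38}$. Lemma~\ref{lower} shows that this interval is slightly too low, which does not affect the digits $13.05$.

\end{document}
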